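\documentclass[10pt,letterpaper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathsf H}
\newcommand{\X}{\mathcal X}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\OO}{\mathcal O}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ind}{ind}

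\begin{document}

\title[Arnold's conjecture in the topological category]{Arnold's Transversality Conjecture for the Laplacian in the Topological Category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the set of Riemannian metrics on a closed connected manifold whose $k$-th Laplace eigenvalue has multiplicity $m$. Arnold's transversality conjecture predicts a submanifold of codimension $\frac{m(m+1)}2-1$. Greilhuber and Kepplinger confirmed this away from an exceptional set of infinite codimension, on which the Strong Arnold Hypothesis fails.

We prove that in the topological category there is no exceptional set: each multiplicity stratum is a locally flat submanifold of the predicted codimension at every one of its points, also within a conformal class. It is a differentiable submanifold exactly where the Strong Arnold Hypothesis holds. We also establish the hypothesis in multiplicity seven, which is optimal, and show by an example that our topological normal form for one eigenvalue cannot be extended to a whole cluster.
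\end{abstract}

\maketitle

\section{Introduction}

Von Neumann and Wigner \cite{vNW29} observed that an eigenvalue of multiplicity $m$ imposes $\frac{m(m+1)}2-1$ conditions on a real symmetric matrix. Arnold \cite{Arn72} conjectured that large natural families of operators are transverse to these conditions, so that the operators with an $m$-fold eigenvalue form a submanifold of the same codimension. Colin de Verdi\`ere \cite{CdV88} named this transversality the \emph{Strong Arnold Hypothesis} (SAH). He also showed that it can fail for Laplace--Beltrami operators, already on the square torus, and Besson \cite{Bes89} reduced its failure to quadratic relations among eigenfunctions.

The closest predecessor of the present work is the paper of Greilhuber and Kepplinger \cite{GK23}. They proved that the metrics violating the SAH form a set of infinite codimension. The multiplicity strata are therefore submanifolds outside this set, and Uhlenbeck's non-crossing rule \cite{Uhl76} extends to all multiplicities. They also proved the SAH up to multiplicity six, and found a stratum in a conformal class which is not a differentiable submanifold. They asked whether the SAH can fail in multiplicity seven, and what the strata look like where it does fail.

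This paper answers the first question and describes the strata at all exceptional metrics. Every such metric is a singular point of its stratum, but none of these singularities can be detected topologically: after a continuous change of coordinates, the stratum is a linear subspace of the codimension predicted by Arnold. This is an infinite-dimensional effect. Its simplest instance is the cone $\{\|a\|=\|b\|\}$ in a product of two Hilbert spaces, which is a topological manifold even at its vertex.

Several recent papers treat related questions for generic metrics. Morozov and Shelukhin \cite{MS26} prove generic irreducibility of eigenspaces under finite group actions, F\"urst, Hekkelman and Leimbach \cite{FHL26} prove generic independence of products of eigenfunctions, and Agrachev, Da Ponte, Lerario and Testa \cite{ADLT26} study the flexibility of simple eigenfunctions. Our subject is the metrics which genericity arguments discard.

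\subsection{Main results.}

Throughout, $M$ is a closed connected smooth manifold of dimension $n\ge2$. The letter $\X$ stands either for the space $\mathcal G(M)$ of all smooth metrics or for one conformal class, with the $C^\infty$ topology. We write $0=\lambda_0(g)<\lambda_1(g)\le\dots$ for the eigenvalues of $-\Delta_g$, and for $k\ge1$ we set
\[
\V_{m,k}=\{g\in\X:\ \lambda_k(g)\text{ has multiplicity }m\}.
\]
The eigenvalues of a real symmetric matrix $S\in\Sym_m$ are $\nu_1(S)\le\dots\le\nu_m(S)$, and $\HH$ is the separable infinite-dimensional real Hilbert space.

Let $\lambda>0$ be an eigenvalue of $-\Delta_{g_0}$ of multiplicity $m$. For $g$ near $g_0$, perturbation theory provides a matrix $\pi(g)\in\Sym_m$ whose eigenvalues are those of $-\Delta_g$ near $\lambda$. One says that $\lambda$ is \emph{stable in $\X$}, or satisfies the SAH, if $\pi|_\X$ is a submersion at $g_0$. The stratum $\pi^{-1}(\R\cdot\id)$ is then a $C^1$ submanifold near $g_0$ \cite[Section 2.1]{GK23}. Otherwise $\lambda$ is \emph{unstable}.

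\begin{theorem}[{Besson \cite{Bes89}; see \cite[Section 2.2]{GK23}}]\label{thm:besson}
Let $u_1,\dots,u_m$ be a basis of the eigenspace. Then $\lambda$ is unstable in $\mathcal G(M)$ if and only if some $A\in\Sym_m\setminus\{0\}$ satisfies
\begin{equation}\label{eq:besson}
A^{\alpha\beta}u_\alpha u_\beta=0,\qquad A^{\alpha\beta}\,du_\alpha\otimes du_\beta=0 .
\end{equation}
It is unstable in the conformal class if and only if some $A\neq0$ satisfies the first identity.
\end{theorem}

We will replace submersions by their topological counterpart.

\begin{definition}
A continuous map $p:X\to B$ is a \emph{topological submersion} at $x$ if some open neighborhood of $x$ is homeomorphic to a product $W\times T$, with $W\subseteq B$ open, in such a way that $p$ becomes the projection. A subset $\V\subseteq\X$ is a \emph{locally flat submanifold of codimension $c$} if each of its points has an open neighborhood $O$ with $(O,O\cap\V)$ homeomorphic to $(\R^c\times\HH,\{0\}\times\HH)$.
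\end{definition}

Our main result is a normal form which requires no stability assumption.

\begin{theorem}\label{thm:main}
Let $g_0\in\X$, and let $\lambda=\lambda_{k_0+1}(g_0)=\dots=\lambda_{k_0+m}(g_0)$ be a positive eigenvalue of multiplicity $m$.
\begin{enumerate}[label=(\alph*)]
\item There is a homeomorphism $(F,G)$ from an open neighborhood of $g_0$ in $\X$ onto $W\times\HH$, with $W\subseteq\Sym_m$ open and $F(g_0)=0$, such that
\begin{equation}\label{eq:sign}
\sgn\big(\lambda_{k_0+i}(g)-\lambda\big)=\sgn\nu_i(F(g)),\qquad i=1,\dots,m.
\end{equation}
\item For each $i\in\{1,\dots,m\}$ there is a homeomorphism $(\pi_i,G_i)$ from an open neighborhood of $g_0$ in $\X$ onto $W_i\times\HH$, with $W_i\subseteq\Sym_m$ open and $\pi_i(g_0)=\lambda\,\id$, such that
\[
\lambda_{k_0+i}(g)=\nu_i(\pi_i(g)),
\]
and these two eigenvalues have the same multiplicity.
\end{enumerate}
\end{theorem}

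Thus each ordered eigenvalue, together with its stratification by multiplicity, has the local topology of an ordered eigenvalue of a symmetric matrix. In particular, the exceptional set can be dropped from the submanifold theorem \cite[Theorem 1.7]{GK23}, if that theorem is read topologically.

\begin{theorem}\label{thm:strata}
For all $k,m\ge1$, the set $\V_{m,k}$ is a locally flat submanifold of $\X$ of codimension $\frac{m(m+1)}2-1$. It is homeomorphic to its open subset of metrics at which $\lambda_k$ is stable in $\X$.
\end{theorem}

The next two results determine when the word ``topological'' is needed. As in \cite{GK23}, a $C^1$ submanifold is locally the zero set of a $C^1$ submersion to some $\R^c$.

\begin{theorem}\label{thm:C1}
The set $\V_{m,k}$ is a $C^1$ submanifold of $\X$ near $g_0\in\V_{m,k}$ if and only if $\lambda_k(g_0)$ is stable in $\X$.
\end{theorem}

\begin{theorem}\label{thm:seven}
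Every positive eigenvalue of multiplicity at most seven is stable in $\mathcal G(M)$. In every dimension $n\ge2$ there is a manifold $M$ with a metric having an eigenvalue of multiplicity eight which is unstable in $\mathcal G(M)$.
\end{theorem}

The strongest statement one could hope for is that a single map $\pi$ serves for all $i$ in Theorem \ref{thm:main}(b). This is false.

\begin{theorem}\label{thm:torus}
Let $g_0$ be the Euclidean metric on $M=\R^2/2\pi\mathbb Z^2$, for which $\lambda=5$ has multiplicity eight. Let $\pi$ be any continuous map from a neighborhood of $g_0$ in $\mathcal G(M)$ to $\Sym_8$ such that the eigenvalues of $\pi(g)$ are the eight eigenvalues of $-\Delta_g$ near $5$. Then $\pi$ is not a topological submersion at $g_0$.
\end{theorem}

\subsection{Structure of this paper.}
Section \ref{sec:setup} constructs the map $F$. Section \ref{sec:main} contains the main analytic argument and proves Theorems \ref{thm:main} and \ref{thm:strata}. Section \ref{sec:examples} proves Theorems \ref{thm:C1}--\ref{thm:torus} and lists what remains open. The two appendices establish the criterion for topological submersions used in Section \ref{sec:main}, and are independent of the spectral theory.

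\subsection{Preliminaries}
Repeated Greek indices are summed, and $\Sym_m$ carries the trace inner product. By Aronszajn's theorem \cite{Aro57}, a nonzero eigenfunction on $M$ does not vanish to infinite order at any point. A map between two spaces equipped with maps to $B$ is \emph{over $B$} if it commutes with these maps. We use the following classical facts; see \cite{BP75} for the first three.
\begin{enumerate}[label=(T\arabic*)]
\item (Anderson--Kadec) Every separable infinite-dimensional Fr\'echet space is homeomorphic to $\HH$.
\item (Dugundji) A continuous map from a closed subset of a metric space to a Fr\'echet space extends continuously to the whole space.
\item (Klee, Bessaga) There is a homeomorphism $\HH\setminus\{0\}\to\HH$ which is the identity on $\{\|v\|\ge1\}$.
\item The orthogonal group of $\HH$ is path connected in the norm topology \cite{Kui65}.
\item Let $Y$ be a separable metric space locally homeomorphic to $\HH$, and let $K\subseteq Y$ be closed. Suppose that $O\setminus K$ is nonempty and weakly contractible whenever $O\subseteq Y$ is open, nonempty and weakly contractible. Then $Y\setminus K$ is homeomorphic to $Y$ \cite{AHW69}.
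\end{enumerate}

\section{A local defining function at a fixed spectral parameter}\label{sec:setup}

Fix $g_0$, $\lambda$, $k_0$ and $m$ as in Theorem \ref{thm:main}. All $L^2$ products refer to $d\mu=d\mu_{g_0}$. In this section we replace the Laplacian by a Schr\"odinger operator and define $F$ as a Schur complement.

\subsection{From conformal factors to potentials}
Let $\mathcal N$ be the set of metrics in $\X$ with volume measure $d\mu$. For a conformal class, $\mathcal N=\{g_0\}$. For $\X=\mathcal G(M)$, the pointwise exponential identifies $\mathcal N$ with the space of trace-free $g_0$-symmetric endomorphism fields. In both cases we regard $\mathcal E=\mathcal N\times C^\infty(M)$ as a separable Fr\'echet space. For $x=(\gamma,V)\in\mathcal E$ and $v\in C^\infty(M)$, put $L_x=-\Delta_\gamma+V$ and $x+v=(\gamma,V+v)$.

Write $g\in\X$ uniquely as $e^{2f}\gamma$ with $\gamma\in\mathcal N$, and set
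\[
\omega=e^{(n-2)f/2},\qquad V=\omega^{-1}\Delta_\gamma\omega-\lambda e^{2f},\qquad x(g)=(\gamma,V).
\]
Integration by parts gives
\begin{equation}\label{eq:conj}
\int_M\big(|du|_g^2-\lambda u^2\big)\,d\mu_g=\langle L_{x(g)}(\omega u),\omega u\rangle .
\end{equation}

\begin{lemma}\label{lem:potential}
The map $g\mapsto x(g)$ is a homeomorphism between open neighborhoods of $g_0$ and of $x_0=(g_0,-\lambda)$.
\end{lemma}

\begin{proof}
For $n=2$ this is clear. For $n\ge3$, the derivative of $V$ with respect to $f$ at $g_0$ is
\begin{equation}\label{eq:lin}
\tfrac{n-2}2\Delta_{g_0}-2\lambda ,
\end{equation}
which is an isomorphism $C^{2,1/2}\to C^{0,1/2}$ because $\lambda>0$. (The same observation underlies Theorem \ref{thm:besson}.) By the implicit function theorem, each $(\gamma,V)$ near $x_0$ comes from a unique $C^{2,1/2}$-small $f$, at which the linearization is still invertible. By elliptic regularity $f$ is smooth, and the linearization is invertible from $C^{r+2,1/2}$ to $C^{r,1/2}$ for every $r$. The implicit function theorem in these spaces shows that $f$ depends continuously on $(\gamma,V)$ in $C^\infty$.
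\end{proof}

\subsection{The Schur complement and its first two variations}
Fix a small coordinate ball $\Omega\subset M$, whose coordinates $z$ extend past $\overline\Omega$, and a basis $u^0_1,\dots,u_m^0$ of $\ker L_{x_0}$. By unique continuation there are $e_1,\dots,e_m\in C_c^\infty(M\setminus\overline\Omega)$ with $\langle e_\alpha,u^0_\beta\rangle=\delta_{\alpha\beta}$. Put
\[
T_xu=L_xu+\langle u,e_\alpha\rangle e_\alpha .
\]
If $T_{x_0}u=0$, pairing with $u_\beta^0$ gives $\langle u,e_\beta\rangle=0$. Hence $u\in\ker L_{x_0}$, and then $u=0$. So $x_0$ lies in the open set $\U_0\subseteq\mathcal E$ on which $T_x$ is invertible. There we define
\[
u_\alpha=u_\alpha(x)=T_x^{-1}e_\alpha,\qquad F(x)_{\alpha\beta}=\delta_{\alpha\beta}-\langle u_\alpha,e_\beta\rangle ,
\]
and we abbreviate $F(x(g))$ to $F(g)$. The functions $u_\alpha\in C^\infty(M)$ depend continuously on $x$. Moreover $u_\alpha(x_0)=u_\alpha^0$, $F(x_0)=0$ and $L_xu_\alpha=F(x)_{\alpha\beta}e_\beta$. The purpose of our choice of supports is that
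\begin{equation}\label{eq:exact}
L_xu_\alpha=0\quad\text{on }\Omega,\qquad\text{for every }x\in\U_0 .
\end{equation}

\begin{lemma}\label{lem:sign}
For $g$ near $g_0$, the identities \eqref{eq:sign} hold and $\lambda_{k_0}(g)<\lambda<\lambda_{k_0+m+1}(g)$.
\end{lemma}

\begin{proof}
For $u\in H^1(M)$ and $c\in\R^m$, put $u'=u-c_\alpha u_\alpha$. Then
\[
\langle L_xu,u\rangle+\sum_\alpha\big(c_\alpha-\langle u,e_\alpha\rangle\big)^2=\langle T_xu',u'\rangle+F(x)_{\alpha\beta}c_\alpha c_\beta .
\]
Hence $L_x$ and $F(x)$ have the same nullity, and their negative indices satisfy $\ind L_x=\ind T_x+\ind F(x)$. The number $\ind T_x$ is locally constant and equals $k_0+1$ at $x_0$. Now use \eqref{eq:conj}.
\end{proof}

From now on $\U\subseteq\U_0$ is an open neighborhood of $x_0$ on which $\|T_x^{-1}\|_{L^2\to L^2}$ is bounded. It will be shrunk finitely many times. For $x\in\U$ and $\|v\|_\infty$ below a fixed constant, the Neumann series shows that $x+v\in\U_0$ and
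\begin{equation}\label{eq:taylor}
F(x+v)=F(x)+\ell(v)+q(v,v)+E(v),
\end{equation}
where $\ell=\ell_x$ and the symmetric bilinear map $q=q_x$ are given by
\[
\ell(v)_{\alpha\beta}=\langle vu_\alpha,u_\beta\rangle,\qquad q(v,v)_{\alpha\beta}=-\langle T_x^{-1}(vu_\alpha),vu_\beta\rangle .
\]
Uniformly on $\U$, the maps $\ell$ and $q$ are bounded for the supremum norm, and
\[
|E(v)|\le C\|v\|_\infty^3,\qquad |DE(v)v'|\le C\|v\|_\infty^2\|v'\|_\infty .
\]
Finally, define a continuous function on $\U_0$ by
\[
\sigma(x)=\min\big\{\|A^{\alpha\beta}u_\alpha u_\beta\|_{L^1}:\ A\in\Sym_m,\ |A|=1\big\}.
\]
It is positive exactly when $\ell_x$ is surjective.

\section{Unstable eigenvalues are topologically regular}\label{sec:main}

The analytic content of Theorem \ref{thm:main} is the following proposition. It allows us to prescribe the value of $F$ and to leave the critical set instantly, continuously in all parameters.

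\begin{proposition}\label{prop:R}
After shrinking $\U$, there are $t_0>0$ and a continuous map
\[
R:\big\{(x,y,t)\in\U\times\Sym_m\times[0,t_0]:\ |y-F(x)|\le t^2/4\big\}\to\U_0
\]
with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $F(R(x,y,t))=y$ and $R(x,F(x),0)=x$.
\item $\sigma(R(x,y,t))\ge t^2/2$.
\item If $t_j\to0$ and $R(x_j,y_j,t_j)\to x$ in $\mathcal E$, then $x_j\to x$.
\end{enumerate}
\end{proposition}

The directions missed by $\ell$ have to be supplied by $q$. Second variations were used in \cite[Section 4.2]{GK23} for surfaces with a single relation and a suitable involution, and in control theory a large index of the Hessian is a standard criterion for openness \cite[Chapter 20]{AS04}. For a product structure, however, even infinite index is not enough.

\begin{remark}
Let $Q(a,b)=\sum\epsilon_j(a_j^2-b_j^2)$ on pairs of square summable sequences, where $\epsilon_j\downarrow0$ and $\epsilon_{j+1}/\epsilon_j\to0$. Given radii $r<r'$, choose $j$ and $\delta$ with $\epsilon_{j+1}r'^2<\delta<\epsilon_jr^2$. The ellipsoid $\{Q=\delta\}$ in the coordinates $a_1,\dots,a_j$ lies in the ball $B_r$. It cannot be contracted in $\{Q=\delta\}\cap B_{r'}$, where these coordinates never vanish simultaneously. So $Q$ is not a topological submersion at $0$.
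\end{remark}

We therefore need to produce any prescribed value of $\ell+q$ at every large frequency $\tau$, at a cost polynomial in $\tau$, and uniformly near $x_0$. We do this with oscillating potentials modelled on Nash's corrugations \cite{Nas54}. The positivity in Nash's decomposition of a metric is replaced by the fact that a nonzero harmonic polynomial vanishing at the origin takes both signs.

\subsection{Oscillating potentials}
Call a real function, tensor field or differential operator on $\Omega$ \emph{admissible} if its coefficients depend continuously, in $C^\infty$, on $x$ near $x_0$, and are supported in a compact subset of $\Omega$ independent of $x$. In this subsection, an estimate $O(\tau^{-K})$ is meant to hold for $\tau\ge1$, uniformly for $x$ in some neighborhood of $x_0$. This neighborhood may depend on $K$. That is harmless, since only finitely many such estimates enter Proposition \ref{prop:waves}.

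For an admissible operator $P$, let $[P]\in\Sym_m$ be the symmetric part of the matrix $\langle Pu_\alpha,u_\beta\rangle$. For a function $h$ we have $[h]=\ell(h)$. The top coefficient of an operator of order at most $j$ is a section of $S^jT\Omega$, and $\equiv$ denotes congruence of such sections modulo $\gamma^{-1}\cdot S^{j-2}T\Omega$.

\begin{lemma}\label{lem:bracket}
\begin{enumerate}[label=(\alph*)]
\item There is $d\ge1$ such that every $S\in\Sym_m$ equals $[P]$, for all $x$ near $x_0$, for some admissible $P$ of order at most $2d$.
\item Let $r\ge1$. If $P$ is admissible of order at most $2r$ and its top coefficient is $\equiv0$, then $[P]=[P']$ for an admissible $P'$ of order at most $2r-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that, at $x_0$, the matrix $A\in\Sym_m$ is orthogonal to every $[P]$. Then for each $z\in\Omega$ the eigenfunction $A^{\alpha\beta}u^0_\beta(z)\,u^0_\alpha$ vanishes to infinite order at $z$, so it is zero. Thus $A^{\alpha\beta}u^0_\beta=0$ on $\Omega$ for all $\alpha$, and $A=0$. Hence finitely many matrices $[P_i]$ form a basis of $\Sym_m$ at $x_0$, and therefore near $x_0$. Expand $S$ in this basis.

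(b) Write the top coefficient as $\gamma^{-1}\cdot b$. Multiplication by $\gamma^{-1}$ is injective, so $b$ is admissible. Let $B$ be an admissible operator of order at most $2r-2$ with top coefficient $b$. Then $P+BL_x$ has order at most $2r-1$, and $[BL_x]=0$ by \eqref{eq:exact}. Let $P'$ be the formally self-adjoint part of $P+BL_x$. As $2r-1$ is odd, $P'$ has order at most $2r-2$.
\end{proof}

Regard $\xi\in\R^n\setminus\{0\}$ as a constant covector on $\Omega$. Let $|\xi|$ and $\xi^\sharp$ be its length and dual vector field with respect to $\gamma$, and set
\[
\zeta=\frac{2\xi^\sharp}{|\xi|^2},\qquad Z_r(\xi)=\frac{(-1)^{r+1}}{2|\xi|^2}\,\zeta^{2r}\in S^{2r}T\Omega .
\]

\begin{lemma}\label{lem:wkb}
Let $a$ be an admissible function and $w=a\cos(\tau\xi\cdot z)$. There are admissible operators $P_r$ of order at most $2r$, with top coefficient $a^2Z_r(\xi)$, such that for every $d$
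\[
\tau^2q(w,w)=\sum_{r=0}^d\tau^{-2r}[P_r]+O(\tau^{-2d-1}).
\]
If $a'$ is admissible and $\xi'\ne\pm\xi$ is nonzero, then $q(w,a'\cos(\tau\xi'\cdot z))=O(\tau^{-K})$ for every $K$.
\end{lemma}

\begin{proof}
With the first order operator $Y=2\xi^\sharp+\Delta_\gamma(\xi\cdot z)$, we have
\[
e^{-i\tau\xi\cdot z}L_xe^{i\tau\xi\cdot z}=\tau^2|\xi|^2-i\tau Y+L_x .
\]
Define admissible operators by $B_{-1}=0$, $B_0=a|\xi|^{-2}$ and
\[
B_j=|\xi|^{-2}\big(YB_{j-1}+L_xB_{j-2}-B_{j-2}L_x\big).
\]
By induction $B_j$ has order at most $j$ and top coefficient $a|\xi|^{-2}\zeta^j$, since the commutator has order at most $j-1$. By \eqref{eq:exact}, the functions $b_j=B_ju_\alpha$ satisfy $|\xi|^2b_j=Yb_{j-1}+L_xb_{j-2}$. As $T_x=L_x$ on functions supported in $\Omega$, it follows that
\[
T_x\Big(e^{i\tau\xi\cdot z}\sum_{j=0}^Ji^j\tau^{-2-j}B_ju_\alpha\Big)=e^{i\tau\xi\cdot z}au_\alpha+O(\tau^{-J-1})\quad\text{in }L^2 .
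\]
Apply $T_x^{-1}$, take real parts, and pair with $wu_\beta$. The oscillating terms are $O(\tau^{-K})$ by integration by parts. For large $J$, the remaining ones give the expansion with $P_r=\frac12(-1)^{r+1}aB_{2r}$. In the pairing with $a'\cos(\tau\xi'\cdot z)u_\beta$, all terms oscillate.
\end{proof}

\begin{lemma}\label{lem:nash}
Let $d\ge1$, let $c_r$ be admissible sections of $S^{2r}T\Omega$ for $1\le r\le d$, and let $\Xi\subset\R^n$ be finite. There are nonzero $\xi_1,\dots,\xi_J\notin\pm\Xi$, distinct up to sign, and admissible functions $a_j$, all at least $1$ on a fixed ball, such that
\[
\sum_ja_j^2Z_r(\xi_j)\equiv c_r,\qquad r=1,\dots,d .
\]
\end{lemma}

\begin{proof}
The spaces $\bigoplus_{r=1}^dS^{2r}\R^n/(\gamma^{-1}\cdot S^{2r-2}\R^n)$ form a vector bundle $\mathcal W$ over the manifold of inner products $\gamma$ on $\R^n$. Each $\xi$ defines a smooth section $Z(\xi)=(Z_r(\xi))_r$, and $Z(-\xi)=Z(\xi)$. A nonzero linear functional on a fiber is a collection of trace-free symmetric tensors. Its value on $Z(\xi)$ is therefore $|\xi|^{-2}H(\zeta)$, where $H\neq0$ is a $\gamma$-harmonic polynomial with $H(0)=0$. Such a polynomial takes both signs, and $\xi\mapsto\zeta$ is a homeomorphism of $\R^n\setminus\{0\}$. Hence the convex cone generated by the $Z(\xi)$, $\xi\notin\pm\Xi$, is the whole fiber.

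Finitely many of these vectors already generate the fiber as a cone, and this is an open condition. By compactness, one finite family $\xi_1,\dots,\xi_J$ works over a neighborhood of $\{g_0(z):z\in\overline\Omega\}$. There the bundle map $\R^J\to\mathcal W$, $b\mapsto\sum b_jZ(\xi_j)$, has a smooth right inverse. Each fiber of its kernel contains a vector with positive entries, because $-\sum Z(\xi_j)$ lies in the cone. A partition of unity gives a smooth section $(\rho_j)$ of the kernel with positive entries.

Evaluate these objects at $\gamma(z)$. The right inverse turns $(c_r)$ into admissible functions $b_j$. Choose $\chi\in C_c^\infty(\Omega)$ equal to $1$ on a ball containing their supports, and $C$ so large that $C\rho_j+b_j\ge1$ for $x$ near $x_0$. Then $a_j=\chi\sqrt{C\rho_j+b_j}$ has the required properties.
\end{proof}

A \emph{corrugation} is a finite sum $\sum_j\tau^{n_j}a_j\cos(\tau\xi_j\cdot z)$ with $n_j\in\mathbb Z$, admissible $a_j$, and nonzero \emph{wave vectors} $\xi_j$ which are distinct up to sign.

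\begin{lemma}\label{lem:induction}
Let $P_0,\dots,P_d$ be admissible, with $P_r$ of order at most $2r$, and let $\Xi$ be finite. There are a corrugation $w$ with wave vectors outside $\pm\Xi$, and a polynomial $h$ in $\tau^{-1}$ whose coefficients are admissible functions, such that
\[
\ell(h)+q(w,w)=\sum_{r=0}^d\tau^{-2r}[P_r]+O(\tau^{-2d-1}).
\]
If $d\ge1$, then $w$ contains a term $\tau a\cos(\tau\xi\cdot z)$ with $a\ge1$ on a fixed ball.
\end{lemma}

\begin{proof}
For $d=0$ take $h=P_0$ and $w=0$. For $d\ge1$, apply Lemma \ref{lem:nash} to the top coefficients of $P_1,\dots,P_d$, and put $w'=\tau\sum a_j\cos(\tau\xi_j\cdot z)$. By Lemmas \ref{lem:wkb} and \ref{lem:bracket}(b),
\[
\sum_{r=0}^d\tau^{-2r}[P_r]-q(w',w')=\ell(h')+\tau^{-2}\sum_{r=0}^{d-1}\tau^{-2r}[P_r']+O(\tau^{-2d-1}),
\]
with an admissible function $h'$ and admissible $P_r'$ of order at most $2r$. Induction provides $w'',h''$ for $P_0',\dots,P_{d-1}'$, with wave vectors avoiding $\pm\Xi$ and all $\pm\xi_j$. Take $w=w'+\tau^{-1}w''$ and $h=h'+\tau^{-2}h''$. The cross term is negligible by Lemma \ref{lem:wkb}.
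\end{proof}

The amplitudes just constructed involve derivatives of $x$. We remove this loss of regularity by a frequency cutoff. Frequencies refer to the spectrum of $\sqrt{-\Delta_{g_0}}$. Fix a continuous nondecreasing function $\psi$ with $\psi=0$ on $[0,\frac12]$ and $\psi=1$ on $[1,\infty)$, and let $\Pi_a=\psi(a^{-1}\sqrt{-\Delta_{g_0}})$.

\begin{proposition}\label{prop:waves}
Let $S_0,\dots,S_J\in\Sym_m$. After shrinking $\U$, there are $p,\tau_0\ge1$ and continuous maps $w_i,h_i:\U\times[\tau_0,\infty)\to C^\infty(M)$ such that, uniformly in $x\in\U$:
\begin{enumerate}[label=(\roman*)]
\item $w_i$ has frequencies in $[\sqrt\tau,\tau^2]$, and $h_i$ has frequencies in $[0,\tau^2]$;
\item $\|w_i\|_\infty,\|h_i\|_\infty\le\tau^p$, and $\|\sum c_iw_i\|_{L^2}\ge|c|$ for all $c\in\R^{J+1}$;
\item $\ell(h_i)+q(w_i,w_i)=S_i+O(\tau^{-1})$, and $q(w_i,w_j)=O(\tau^{-1})$ for $i\ne j$.
\end{enumerate}
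\end{proposition}

\begin{proof}
Write $S_i=[P]$ as in Lemma \ref{lem:bracket}(a). Apply Lemma \ref{lem:induction} with $P_d=P$ and $P_r=0$ for $r<d$, avoiding the wave vectors used for earlier indices. Set $w_i=\tau^dw$ and $h_i=\tau^{2d}h$. This gives (iii) and the upper bounds in (ii). Terms with different wave vectors are $L^2$-orthogonal up to $O(\tau^{-K})$, so $\|\sum c_iw_i\|_{L^2}\ge C^{-1}\tau^{d+1}|c|$ for large $\tau$.

There is $p_0$ such that $\|w_i\|_{H^s}=O(\tau^{p_0+s})$ and $\|h_i\|_{H^s}=O(\tau^{p_0})$ for every $s\in\mathbb Z$. Consequently $(1-\Pi_{2\sqrt\tau})w_i$, $\Pi_{\tau^2}w_i$ and $\Pi_{\tau^2}h_i$ are $O(\tau^{-K})$ in $H^n\subset L^\infty$, for any given $K$. Replace $w_i$ by $(\Pi_{2\sqrt\tau}-\Pi_{\tau^2})w_i$ and $h_i$ by $(1-\Pi_{\tau^2})h_i$. This achieves (i), and preserves (ii) and (iii) if $K$, $p$ and $\tau_0$ are large.
\end{proof}

\subsection{Construction of the deformation}

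\begin{proof}[Proof of Proposition \ref{prop:R}]
Let $S_1,\dots,S_N$ be an orthonormal basis of $\Sym_m$, and use it to identify $\Sym_m$ with $\R^N$. Apply Proposition \ref{prop:waves} to these matrices and $S_0=-S_1-\dots-S_N$.

\emph{Choice of the frequency.} For $x=(\gamma,V)\in\U$ let
\[
\Theta(x,\tau)=e^{-\tau}+\|\Pi_{\sqrt\tau}V\|_{L^2}+\sum_{\alpha,\beta}\|\Pi_{\sqrt\tau}(u_\alpha u_\beta)\|_{L^2}.
\]
This function is continuous and decreases strictly to $0$ in $\tau$. For $0<t\le t_0<e^{-\tau_0/2}$, the equation $\Theta(x,\tau)=t^2$ therefore has a unique solution $\tau=\tau(x,t)$. It is continuous in $(x,t)$, and $\tau\ge\log t^{-2}>\tau_0$. Estimating the tails by $H^{2K}$ norms gives
\begin{equation}\label{eq:slow}
t^2\tau^K\le C_K(x)\qquad\text{for every }K,
\end{equation}
with $C_K$ continuous on $\U$. Shrink $\U$ so that $C_{6p+2}$ is bounded. Then, uniformly on $\U$,
\begin{equation}\label{eq:small}
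t\tau^{3p}\le C\tau^{-1},\qquad|\ell(w_i)|\le Ct^2\tau^p .
\end{equation}
The second bound follows from $w_i=\Pi_{\sqrt\tau}w_i$ and the definition of $\tau$.

\emph{Solving the equation.} For $c\in\R^N$ with $|c|\le\frac12$, put $c_0=0$ and
\[
v(c)=t\sum_{i=0}^N\sqrt{1+c_i}\;w_i+t^2\sum_{i=0}^N(1+c_i)h_i .
\]
Both $v$ and $\partial_cv$ are bounded by $Ct\tau^p$ in the supremum norm. Since $\sum_{i=0}^N(1+c_i)S_i=c$, we obtain from \eqref{eq:taylor}, \eqref{eq:small} and Proposition \ref{prop:waves}(iii) that
\begin{equation}\label{eq:solve}
t^{-2}\big(F(x+v(c))-F(x)\big)=c+\eta(c),\qquad|\eta|+|D\eta|\le C\tau^{-1}.
\end{equation}
Choose $t_0$ so small that the last bound is at most $\frac14$ and $\|\partial_cv\|_\infty\le1$. If $|y-F(x)|\le t^2/4$, then $c\mapsto t^{-2}(y-F(x))-\eta(c)$ is a contraction of the ball $|c|\le\frac12$. Its fixed point $c$ depends continuously on $(x,y,t)$. Define $R(x,y,t)=x+v(c)$ for $t>0$, and $R(x,F(x),0)=x$. Then (i) holds.

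The frequency bound in Proposition \ref{prop:waves}(i) gives
\begin{equation}\label{eq:Hs}
\|v\|_{H^s}\le C_s\,t\tau^{p+2s}\qquad(s\ge0),
\end{equation}
with $C_s$ independent of $x$. By \eqref{eq:slow}, the right side tends to $0$ as $(x,t)\to(x_1,0)$, for any $x_1\in\U$. So $R$ is continuous at $t=0$ as well.

\emph{Proof of (ii).} Let $x'=R(x,y,t)$ with $t>0$, let $|A|=1$, and let $\dot v$ be the derivative of $v(c)$ in the direction $A$. Differentiating \eqref{eq:solve} yields
\[
\int_M\dot v\,A^{\alpha\beta}u_\alpha(x')u_\beta(x')\,d\mu=t^2\langle A,A+D\eta(c)A\rangle\ge\tfrac34t^2 .
\]
As $\|\dot v\|_\infty\le1$, this proves (ii).

\emph{Proof of (iii).} For $t>0$, Proposition \ref{prop:waves} and the definition of $\tau$ give
\[
\|\Pi_{\sqrt\tau}(V+v)\|_{L^2}\ge t-Ct^2\tau^p-t^2\ge t/2,
\]
after decreasing $t_0$. Along the sequence in (iii) we may assume $t_j>0$. The potentials $V_j+v_j$ are bounded in every Sobolev space, so the left side is $O(\tau_j^{-K})$ for every $K$. Hence $t_j\tau_j^K$ is bounded for every $K$. Since $\tau_j\to\infty$, \eqref{eq:Hs} shows that $v_j\to0$ in $C^\infty$, and so $x_j\to x$.
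\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:strata}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We verify the three hypotheses of Theorem \ref{thm:criterion} for the map $F:\U\to\Sym_m$ and the closed set $Z=\U\cap\{\sigma=0\}$.

(1) Let $T_0$ be a closed subset of a metric space $T$, and let $b:T\to\Sym_m$ and $f_0:T_0\to\U$ be continuous with $Ff_0=b|_{T_0}$. By (T2), $f_0$ extends to a map $f_1$ from a neighborhood of $T_0$ to $\U$. On a smaller neighborhood, $R(f_1,b,2|b-Ff_1|^{1/2})$ is defined and takes values in $\U$. It lifts $b$ and extends $f_0$. So $F$ is locally soft.

(2) Let $\OO$ be an open cover of $\U$. By continuity of $R$ and a partition of unity, there is a continuous $t:\U\to(0,t_0]$ such that each path $\phi_s(x)=R(x,F(x),st(x))$, $0\le s\le1$, lies in a member of $\OO$. Suppose that $\phi_1(x_j)\to x\in Z$. Then $t(x_j)\to0$ by Proposition \ref{prop:R}(ii), and $x_j\to x$ by (iii). This contradicts $t(x)>0$. Hence the closure of $\phi_1(\U)$ misses $Z$.

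(3) Let $x_1\in\U\setminus Z$. Choose a subspace of $C^\infty(M)$ which $\ell_{x_1}$ maps isomorphically onto $\Sym_m$, and a closed complement $\mathcal E'$ of it in $\mathcal E$. By the finite-dimensional inverse function theorem with a continuous parameter, $(F,\pr_{\mathcal E'})$ is a local homeomorphism to $\Sym_m\times\mathcal E'$ at $x_1$. An open seminorm ball in $\mathcal E'$ is homeomorphic to $\mathcal E'$, hence to $\HH$ by (T1). So $x_1$ has a product neighborhood.

By Theorem \ref{thm:criterion}, $x_0$ has a product neighborhood too, which can be taken arbitrarily small. With Lemmas \ref{lem:potential} and \ref{lem:sign}, this proves (a).

For (b), put $\mu(g)=\lambda_{k_0+i}(g)$ and $\hat g=\lambda^{-1}\mu(g)\,g$, so that $\mu(\hat g)=\lambda$. Whenever $\hat g$ lies in the domain of $(F,G)$, set
\[
\pi_i(g)=F(\hat g)+\mu(g)\,\id,\qquad G_i(g)=G(\hat g).
\]
By Lemma \ref{lem:sign}, $\nu_i(F(\hat g))=0$, and the nullity of $F(\hat g)$ is the multiplicity of $\mu(g)$. Let $W_i$ be the open set of all $S$ with $\nu_i(S)>0$ and $S-\nu_i(S)\id\in W$. Then
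\[
(S,v)\mapsto\frac\lambda{\nu_i(S)}\,(F,G)^{-1}\big(S-\nu_i(S)\id,\,v\big)
\]
is a continuous inverse of $(\pi_i,G_i)$, defined on $W_i\times\HH$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strata}]
In the chart of Theorem \ref{thm:main}(b) with $k=k_0+i$, the set $\V_{m,k}$ is $(W_i\cap\R\cdot\id)\times\HH$. This proves the first claim.

Let $K\subseteq\V_{m,k}$ be the closed subset where $\lambda_k$ is unstable. Near any $g_0\in\V_{m,k}$, the map $g\mapsto(\lambda_k(g),x(\hat g))$ identifies $\V_{m,k}$ with an open subset of $(0,\infty)\times F^{-1}(0)$. Where $F=0$, the functions $u_\alpha/\omega$ form a basis of the eigenspace. By Theorem \ref{thm:besson}, $K$ is therefore contained in $\{\sigma=0\}$. Thus $R(\cdot,0,t)$ is a local homotopy within $\V_{m,k}$ which starts at the identity and avoids $K$ for $t>0$.

Consider a map from a closed ball to an open set $O\subseteq\V_{m,k}$ whose boundary values avoid $K$. Cover the preimage of $K$ by finitely many sets $\{\chi_j>0\}$, where the $\chi_j$ are cutoff functions with small support in the interior. Apply the local homotopies one after another, at times $\epsilon_j\chi_j$ with small $\epsilon_j>0$. Each step sends every point of $\{\chi_j>0\}$ outside $K$ and leaves the other points unchanged. The result is a map to $O\setminus K$ with the same boundary values. Hence (T5) applies.
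\end{proof}

\section{Singular points, low multiplicities and examples}\label{sec:examples}

This section shows that the preceding results cannot be improved in two natural ways, and finds the smallest multiplicity at which singularities occur.

\subsection{Every unstable eigenvalue produces a singularity}

\begin{proof}[Proof of Theorem \ref{thm:C1}]
Only necessity is new. Let $\lambda=\lambda_k(g_0)$ be unstable, take $A$ from Theorem \ref{thm:besson} for the basis $u_\alpha^0$, and put $\varphi(g)=\langle A,F(g)\rangle$. This function is smooth on finite-dimensional families of metrics. Its first variation at $g_0$ is
\[
\int_MA^{\alpha\beta}\big(\dot V\,u^0_\alpha u^0_\beta-\dot\gamma(\nabla u^0_\alpha,\nabla u^0_\beta)\big)\,d\mu=0,
\]
by \eqref{eq:besson} and because $\dot\gamma=0$ in a conformal class. In particular $\langle A,\ell_{x_0}(\cdot)\rangle=0$.

Suppose that $\V_{m,k}=\Phi^{-1}(0)$ near $g_0$, with $\Phi$ a $C^1$ submersion to $\R^c$. Let $\bar\lambda=\frac1m\tr\pi$, which equals $\lambda_k$ on $\V_{m,k}$. Take any $f\in C^\infty(M)$ such that $D\Phi(g_0)$ and $D\bar\lambda(g_0)$ vanish on $fg_0$. The implicit function theorem gives a $C^1$ curve $g_s$ in $\V_{m,k}$, contained in a finite-dimensional space of tensors, with initial velocity $2fg_0$. The rescaled curve $\lambda^{-1}\bar\lambda(g_s)g_s$ has the same initial velocity, and $\varphi$ vanishes along it. Since $g_0$ is a critical point, the Hessian of $\varphi$ vanishes in the direction $2fg_0$.

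We compute this Hessian along $e^{2sf}g_0$ using \eqref{eq:taylor}, and find $\langle A,q_{x_0}(h,h)\rangle=0$, where $h$ is the image of $f$ under the isomorphism \eqref{eq:lin}. So the quadratic form $\langle A,q_{x_0}\rangle$ vanishes on a subspace of codimension at most $c+1$. But Proposition \ref{prop:waves}, applied with $S_0=\dots=S_{c+1}=A$ and large $\tau$, gives a subspace of dimension $c+2$ on which it is positive definite. This is a contradiction.
\end{proof}

\subsection{Nonexistence of unstable eigenvalues of multiplicity seven}
We start from the two sphere-valued maps introduced in \cite[Section 4.1]{GK23}. The additional observation is that the eigenvalue equation forces a weighted trace of their second fundamental forms to vanish.

\begin{proof}[Proof of Theorem \ref{thm:seven}]
Suppose that \eqref{eq:besson} holds with $m\le7$. Diagonalizing $A$, we obtain maps $\Phi:M\to\R^a$ and $\Psi:M\to\R^b$ with $1\le a\le b$ and $a+b\le7$. Their $a+b$ components are linearly independent eigenfunctions, and
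\[
|\Phi|=|\Psi|=:\rho,\qquad d\Phi\cdot d\Phi=d\Psi\cdot d\Psi .
\]
Where $\rho>0$, the maps $\Phi/\rho$ and $\Psi/\rho$ pull the round metrics back to the same tensor. Its rank $r$ is at most $a-1\le2$. On a small open set where $r$ is constant, the rank theorem gives $\Phi=\rho\,(\phi\circ p)$ and $\Psi=\rho\,(\psi\circ p)$. Here $p$ is a submersion onto an $r$-dimensional ball $\Sigma$, and $\phi,\psi$ are immersions of $\Sigma$ into unit spheres which induce the same metric.

Let $\II$ be the second fundamental form of $\psi$ in the sphere, and $(E_i)$ an orthonormal frame of $M$. The component of the equation $\Delta\Psi=-\lambda\Psi$ orthogonal to $\psi$ and to the image of $d\psi$ reads
\begin{equation}\label{eq:trace}
\sum_i\II\big(dp(E_i),dp(E_i)\big)=0 .
\end{equation}
The same holds for $\phi$. The tensor $\sum dp(E_i)\otimes dp(E_i)$ is positive definite, so both immersions are totally geodesic if $r\le1$.

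If $r=2$, then $\phi$ is a local isometry to $\mathbb S^2$, and $\Sigma$ has curvature $1$. In an orthonormal frame of $\Sigma$ diagonalizing the above tensor, \eqref{eq:trace} says that $\II_{22}=-c\,\II_{11}$ with $c>0$. The Gauss equation gives
\[
0=\langle\II_{11},\II_{22}\rangle-|\II_{12}|^2=-c|\II_{11}|^2-|\II_{12}|^2 .
\]
So both immersions are totally geodesic in this case too.

Both immersions thus map geodesics to great circles at the same speed. A linear map $B$ taking $(\phi,d\phi)$ to $(\psi,d\psi)$ at one point therefore satisfies $\psi=B\phi$ nearby. Hence $\Psi=B\Phi$ on an open set, and on $M$ by unique continuation. This contradicts linear independence.

For the second claim we use the square torus, as in \cite{CdV88,GK23}. On $\R^2/2\pi\mathbb Z^2$, the eigenvalue $5$ has the eigenfunctions $\cos(\kappa_j\cdot z)$ and $\sin(\kappa_j\cdot z)$, where
\[
\kappa_1=(2,1),\quad\kappa_2=(1,2),\quad\kappa_3=(-1,2),\quad\kappa_4=(-2,1).
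\]
The signs $\epsilon_j=(-1)^{j+1}$ satisfy
\begin{equation}\label{eq:relation}
\sum\epsilon_j=0,\qquad\sum\epsilon_j\,\kappa_j\otimes\kappa_j=0,
\end{equation}
which gives \eqref{eq:besson}. In higher dimensions, take the product with a closed connected manifold whose first positive eigenvalue exceeds $5$.
\end{proof}

\subsection{A cluster without a normal form: The square torus}
The idea of the example is that \eqref{eq:relation} persists on nearby flat tori, where the eigenvalue has split. There it produces critical points of finite index, which are topologically visible.

\begin{proof}[Proof of Theorem \ref{thm:torus}]
Let $\gamma$ be a constant metric near $g_0$, with $\gamma^{-1}=\left(\begin{smallmatrix}a&b\\b&c\end{smallmatrix}\right)$. Lengths and inner products of covectors refer to $\gamma$. Let $\mathcal K=\{\pm\kappa_1,\dots,\pm\kappa_4\}$, $\epsilon_{\pm\kappa_j}=\epsilon_j$ and $\Lambda_\kappa=|\kappa|^2$. A direct calculation gives
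\begin{equation}\label{eq:moments}
\sum_{\kappa\in\mathcal K}\epsilon_\kappa\Lambda_\kappa=0,\qquad\sum_{\kappa\in\mathcal K}\epsilon_\kappa\Lambda_\kappa^2=96\,b(a-c).
\end{equation}
Let $g_1$ be such a metric for which the four numbers $\Lambda_{\kappa_j}$ are distinct. For $g$ near $g_1$, let $\Sigma_j(g)$ be the sum of the two eigenvalues of $-\Delta_g$ near $\Lambda_{\kappa_j}(g_1)$, and put $\varphi=\sum\epsilon_j\Sigma_j$. Then $\varphi(g_1)=0$.

\emph{Step 1: Expansion of $\varphi$.} Let $\gamma$ be constant and near $g_1$, and let $f=\sum_{\xi\ne0}\hat f(\xi)e^{i\xi\cdot z}$ be real and small. We claim that, uniformly in $\gamma$,
\begin{equation}\label{eq:phi}
\varphi\big((1+f)\gamma\big)=\sum_{\xi\ne0}s(\xi)|\hat f(\xi)|^2+O\big(\|f\|_\infty\|f\|_{H^{-1}}^2\big),
\end{equation}
where $s=\sum_{\kappa\in\mathcal K}\epsilon_\kappa s_\kappa$, $s_\kappa(-2\kappa)=\Lambda_\kappa$, and
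\[
s_\kappa(\xi)=-\frac{\Lambda_\kappa^2}{\langle\xi,\xi+2\kappa\rangle}\qquad\text{for }\xi\ne0,-2\kappa .
\]
Fix $\kappa=\kappa_j$ and $\Lambda=\Lambda_\kappa$. Let $P$ be the projection onto the span of $e^{\pm i\kappa\cdot z}$. Let $\mathcal R_{\mu,f}$ be the inverse of the compression of $-\Delta_\gamma-\mu(1+f)$ to $\ker P$, extended by zero. As in Lemma \ref{lem:sign}, the two eigenvalues $\mu_1\le\mu_2$ near $\Lambda$ satisfy $\nu_i(B(\mu_i))=0$ for the Schur complement
\[
B(\mu)=\Lambda-\mu(1+PfP)-\mu^2Pf\mathcal R_{\mu,f}fP .
\]
Put $\delta=\|f\|_{H^{-1}}$. Then $PfP=O(\delta)$, and $fP=O(\delta)$ as a map into $H^{-1}$. As a map $H^{-1}\to H^1$, the operator $\mathcal R_{\mu,f}$ equals $\mathcal R_{\Lambda,0}+O(|\mu-\Lambda|+\|f\|_\infty)$. Hence $\mu_i=\Lambda+O(\delta)$, and replacing $\mu^2\mathcal R_{\mu,f}$ by $\Lambda^2\mathcal R_{\Lambda,0}$ changes $B(\mu_i)$ by $O(\|f\|_\infty\delta^2)$. After congruence by $(1+PfP)^{-1/2}$ we find, up to errors of this size,
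\begin{align*}
\mu_1+\mu_2&=\tr\big[(1+PfP)^{-1}(\Lambda-\Lambda^2Pf\mathcal R_{\Lambda,0}fP)\big]\\
&=2\Lambda+\Lambda\tr\big[(PfP)^2\big]-\Lambda^2\tr\big[Pf\mathcal R_{\Lambda,0}fP\big]\\
&=2\Lambda+\sum_{\xi\ne0}\big(s_\kappa(\xi)+s_{-\kappa}(\xi)\big)|\hat f(\xi)|^2 .
\end{align*}
We used $\tr(PfP)=0$. Summing over $j$ and using \eqref{eq:moments} proves \eqref{eq:phi}.

\emph{Step 2: Choice of $g_1$.} Fix $\xi\in\mathbb Z^2\setminus\{0\}$. We show that the rational function $s(\xi)$ of $(a,b,c)$ is not zero. At most two $\kappa\in\mathcal K$ are parallel to $\xi$. At most two satisfy $-\xi-\kappa\in\mathcal K$, since distinct circles meet in at most two points. Choose $\kappa$ of neither kind and put $\eta=\xi+2\kappa$. Then $\xi,\eta$ are independent, and $|\xi|^2,|\eta|^2$ are coordinates on the plane $\{\langle\xi,\eta\rangle=0\}$ in $(a,b,c)$-space.

The term $s_\kappa(\xi)$ has a pole along this plane. Another term $s_{\kappa'}(\xi)$ has a pole there only if $\xi+2\kappa'=\theta\eta$ with $\theta\ne0,1$. There is at most one such $\kappa'$, as a line meets a circle at most twice, and $\theta\ne-1$ by the choice of $\kappa$. On the plane, $4\Lambda_\kappa=|\xi|^2+|\eta|^2$ and $4\Lambda_{\kappa'}=|\xi|^2+\theta^2|\eta|^2$. These are not proportional, so the poles cannot cancel.

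We can therefore choose $g_1$ arbitrarily close to $g_0$ such that the $\Lambda_{\kappa_j}$ are distinct, $b(a-c)<0$, and $s(\xi)\ne0$ for all $\xi\ne0$. By \eqref{eq:moments}, $|\xi|^2s(\xi)\to-96\,b(a-c)>0$ as $\xi\to\infty$, uniformly near $g_1$. Hence there are a finite symmetric set $\Xi$ and $c_1>0$ such that, for all constant $\gamma$ near $g_1$, we have $|\xi|^2s(\xi)\le-c_1$ on $\Xi$ and $|\xi|^2s(\xi)\ge c_1$ off $\Xi$. Let $E_-$ be the space of real functions with Fourier support in $\Xi$, and $f_-$ the projection of $f$ to $E_-$. For small $f$, \eqref{eq:phi} gives
\begin{equation}\label{eq:link}
f\in E_-\setminus\{0\}\ \Longrightarrow\ \varphi\big((1+f)\gamma\big)<0\ \Longrightarrow\ f_-\ne0 .
\end{equation}

\emph{Step 3: The obstruction.} For $g$ near $g_1$, let $dz^i+d\chi^i$ be the $g$-harmonic forms cohomologous to $dz^i$, with $\int\chi^i\,dz=0$. Then $z+\chi(z)$ is a diffeomorphism. For the push-forward of $g$ the forms $dz^i$ are harmonic, so the Hodge star acts on them by a constant matrix. This push-forward is therefore $(1+f)\gamma$, with $\gamma$ constant and $f$ of mean zero. The pair $(f,\gamma)$ depends continuously on $g$, and metrics already of this form are left unchanged.

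By \eqref{eq:link}, there is thus a neighborhood $O$ of $g_1$ such that $g\mapsto f_-$ maps $O\cap\{\varphi<0\}$ to $E_-\setminus\{0\}$. If $E_-=0$, then $O\cap\{\varphi<0\}$ is empty. Otherwise the spheres $\{(1+f)g_1:f\in E_-,\ \|f\|=r\}$ lie in $O\cap\{\varphi<0\}$ for all small $r>0$, and cannot be contracted there. Either conclusion is impossible if $\varphi$ is a topological submersion at $g_1$. Indeed, in a chart $(-\epsilon,\epsilon)\times T$ the space $T$ is locally contractible, being a retract of an open set of metrics, and $\{\varphi<0\}=(-\epsilon,0)\times T$.

Now suppose that $\pi$ is a topological submersion at $g_0$, and hence at all nearby $g_1$. The function $\varphi$ is the composition of $\pi$ with the corresponding signed sum of eigenvalues of a matrix. That sum is smooth near $\pi(g_1)$ and has nonzero differential. So $\varphi$ is a topological submersion at $g_1$, a contradiction.
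\end{proof}

\subsection{Open questions}

\begin{question}
Is there an example as in Theorem \ref{thm:torus} in dimension $n\ge3$, or within one conformal class?
\end{question}

Our example is two-dimensional and changes the conformal class, so it decides neither case.

\begin{question}
Does Theorem \ref{thm:main} hold for $C^r$ metrics with $r$ finite?
\end{question}

The proof of Proposition \ref{prop:R} tolerates a polynomial loss in the frequency, which is only possible in the $C^\infty$ topology.

\appendix

\section{Soft maps and stable products}\label{app:soft}

The appendices adapt known arguments of infinite-dimensional topology to spaces over a base. Proposition \ref{prop:factor} is a fiberwise form of Toru\'nczyk's factor theorem and follows his method of regular retractions and sequence spaces \cite{Tor74}. Theorem \ref{thm:criterion} is a fiberwise form of the theorem on removing a strong $Z$-set \cite{Tor78,BBMW86}. The fiberwise theory is due to Toru\'nczyk and West; see \cite{TW89} for Hilbert cube fibers. We give full proofs because we know no reference for the exact statements needed here.

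All maps are continuous. A space is \emph{Polish} if it is separable and completely metrizable.

\begin{definition}
A map $p:P\to B$ is \emph{soft} if, for every metric space $T$, closed subset $T_0$ and map $b:T\to B$, each lift of $b|_{T_0}$ to $P$ extends to a lift of $b$. It is \emph{locally soft} if each such lift extends to a lift of $b$ over a neighborhood of $T_0$.
\end{definition}

We will use the following embedding of a Polish space $P$ with a complete metric $d$. The \emph{star} of a point in a cover is the union of the members containing it. For $k\ge1$, let $\OO_k$ be a countable locally finite open cover whose stars have diameter at most $2^{-k}$. Let $(\chi_O)$ be a subordinate partition of unity, and put
\begin{equation}\label{eq:embedding}
j_k=\big(\sqrt{\chi_O}\big)_{O\in\OO_k},\qquad j=(2^{-k}j_k)_{k\ge1}:P\to\HH .
\end{equation}
Each $j_k$ takes values in a unit sphere. If $\|jx-jx'\|\le2^{-k}$, then $j_kx$ and $j_kx'$ are not orthogonal, so $x'$ lies in the star of $x$ in $\OO_k$. Hence $j$ has a uniformly continuous inverse, and is a bounded closed embedding.

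\begin{proposition}\label{prop:factor}
If $p:P\to B$ is a soft map of Polish spaces, then $P\times\HH$ is homeomorphic to $B\times\HH$ over $B$.
\end{proposition}

\begin{proof}
Take a closed embedding $\iota:P\to\HH$. Then $(p,\iota)$ is a closed embedding, so softness gives a map $r:B\times\HH\to P$ over $B$ with $r(px,\iota x)=x$. For $A\subseteq P$ put
\[
\langle A\rangle=r\big(\overline{p(A)}\times\operatorname{conv}\iota(A)\big)\supseteq A .
\]
By continuity, every neighborhood $O$ of a point contains $\langle O'\rangle$ for a smaller neighborhood $O'$.

\emph{Step 1: A better embedding.} Using star refinements, choose the covers in \eqref{eq:embedding} inductively so that, for each star $A$ of $\OO_k$, the sets $\langle A\rangle$ and $j_i\langle A\rangle$, $i<k$, have diameter at most $2^{-k}$. Any set $A$ with $\diam jA\le2^{-k}$ lies in such a star, and so
\[
\diam j\langle A\rangle\le\sum_{i<k}2^{-i}2^{-k}+\sum_{i\ge k}2\cdot2^{-i}\le5\cdot2^{-k}.
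\]
As $\diam jP\le2$, it follows that
\begin{equation}\label{eq:hull}
\diam j\langle A\rangle\le10\diam jA\qquad\text{for all }A\subseteq P .
\end{equation}
Identify $P$ with its closed image under $(p,j)$ in $B\times\HH$, with fibers $P_b\subseteq\HH$.

\emph{Step 2: A retraction with a linear bound.} We construct retractions $\rho_b:\HH\to P_b$, jointly continuous in $(b,v)$, such that
\begin{equation}\label{eq:regular}
\|\rho_b(v)-v\|\le C\dist(v,P_b).
\end{equation}
Let $D(b,v)=\sup_W\dist(v,j(p^{-1}W))$, where $W$ runs over the open neighborhoods of $b$. This function is lower semicontinuous, at most $\dist(v,P_b)$, and positive off $P$. For $(b,v)\notin P$, the set $A=\{x:\|jx-v\|<2D(b,v)\}$ satisfies $b\in\overline{p(A)}$. For any $x\in A$, the section $s=r(\cdot,\iota x)$ of $p$ has $s(b)\in\langle A\rangle$. Thus \eqref{eq:hull} gives
\[
\|js(b)-v\|<42\,D(b,v),
\]
and by semicontinuity this inequality persists near $(b,v)$. Choose a locally finite partition of unity $(\chi_i)$ on the complement of $P$, and sections $s_i$ satisfying the inequality on $\{\chi_i>0\}$. Set
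\[
\rho_b(v)=jr\Big(b,\sum_i\chi_i(b,v)\,\iota s_i(b)\Big)
\]
off $P$, and $\rho_b(v)=v$ on $P$. The points $js_i(b)$ involved form a set of diameter at most $84D(b,v)$, so \eqref{eq:hull} yields \eqref{eq:regular} with $C=882$. Continuity at points of $P$ follows from \eqref{eq:regular}, since every point of $P$ lies on a section.

\emph{Step 3: A change of coordinates.} Let $\Sigma$ be the Hilbert space of sequences $(t_k)_{k\ge1}$ in $\HH$ with $\sum4^k\|t_k\|^2<\infty$. Given $x\in P_b$ and $t\in\Sigma$, set
\[
y_k=x+t_k,\qquad s_1=y_1,\qquad s_{k+1}=y_{k+1}-\rho_b(y_k).
\]
By \eqref{eq:regular}, $\|s_{k+1}\|\le\|t_{k+1}\|+(C+1)\|t_k\|$, so $s\in\Sigma$.

Conversely, $(b,s)\in B\times\Sigma$ determines the $y_k$ recursively. For $k\ge2$ we have $\dist(y_k,P_b)\le\|s_k\|$, and hence $\|y_{k+1}-y_k\|\le\|s_{k+1}\|+C\|s_k\|$. So $y_k$ converges to some $x\in P_b$, and $t_k=y_k-x$ satisfies
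\[
\|t_k\|\le(C+1)\sum_{i\ge k}\|s_i\|\qquad(k\ge2).
\]
By Young's convolution inequality, $t\in\Sigma$. We have obtained a bijection $P\times\Sigma\to B\times\Sigma$ over $B$.

In both directions each coordinate is continuous; for $x$ this holds because $y_k\to x$ uniformly for bounded $s$. The two estimates also bound the tails of $s$ and $t$ in $\Sigma$ by one another. A sequence in $\Sigma$ converges if and only if its coordinates converge and its tails are uniformly small. So the bijection is a homeomorphism.
\end{proof}

\begin{corollary}\label{cor:open}
If $p:X\to B$ is a locally soft map of Polish spaces, then $X\times\HH$ is homeomorphic over $B$ to an open subset of $B\times\HH$.
\end{corollary}

\begin{proof}
Let $j:X\to\HH$ be a bounded closed embedding. The fiberwise cone
\[
P=\{(px,\,s\,jx,\,s):x\in X,\ s>0\}\cup\big(B\times\{(0,0)\}\big)
\]
is closed in $B\times\HH\times\R$. We claim that $P\to B$ is soft. Consider a lift over $T_0\subseteq T$, with last coordinate $s_0$. The set $\{s_0>0\}$ is closed in the open set $T\setminus s_0^{-1}(0)$. So the $X$-component of the lift extends to a lift over an open set $O\subseteq T\setminus s_0^{-1}(0)$ containing $\{s_0>0\}$. By Tietze's theorem, $s_0$ extends to a function $s\ge0$ on $T$ vanishing outside $O$. Together these define a lift to $P$, which is continuous because $j$ is bounded.

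Now $X\times(0,\infty)\times\HH$ is open in $P\times\HH\cong B\times\HH$, and $(0,\infty)\times\HH\cong\HH$.
\end{proof}

For an open cover $\OO$ of $X$, let $P(\OO)$ be the space of paths $[0,1]\to X$ which lie in one fiber of $p$ and in one member of $\OO$. It is Polish in the compact-open topology.

\begin{lemma}\label{lem:paths}
If $p$ is locally soft, the endpoint maps $e_0,e_1:P(\OO)\to X$ are soft.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat $e_0$. A map $x:T\to X$ and a lift of $x|_{T_0}$ define a map $(T\times\{0\})\cup(T_0\times[0,1])\to X$. Extend it over a neighborhood to a lift $\Gamma$ of $(t,s)\mapsto p(x(t))$. For $t$ in an open neighborhood $O$ of $T_0$, the path $\Gamma(t,\cdot)$ is defined and belongs to $P(\OO)$. Take $\chi:T\to[0,1]$ supported in $O$ and equal to $1$ on $T_0$. The paths $s\mapsto\Gamma(t,\chi(t)s)$ give the required lift.
\end{proof}

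\section{A criterion for topological submersions}\label{app:criterion}

Given $p:X\to B$, a \emph{product neighborhood} is an open subset of $X$ which is homeomorphic over $B$ to $W\times\HH$, with $W\subseteq B$ open.

\begin{theorem}\label{thm:criterion}
Let $p:X\to B$ be a map of Polish spaces, and let $Z\subseteq X$ be closed. Assume the following.
\begin{enumerate}
\item The map $p$ is locally soft.
\item For each open cover $\OO$ of $X$ there is a homotopy $\phi_s:X\to X$ over $B$, with $\phi_0=\id$ and each track inside a member of $\OO$, such that $\overline{\phi_1(X)}\cap Z=\varnothing$.
\item Every point of $X\setminus Z$ has a product neighborhood.
\end{enumerate}
Then every point of $X$ has a product neighborhood.
\end{theorem}

By Corollary \ref{cor:open}, it suffices to show that $X\times\HH\cong X$ over $B$. We do so by shrinking the fibers of the projection, following the method of Bing as used by Toru\'nczyk and Edwards \cite{Tor81,Edw80}. Away from $Z$ we need a version of the coordinate exchange of Anderson and Schori \cite{AS69}.

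\begin{lemma}\label{lem:hide}
Let $T$ be a metric space and $\OO$ an open cover of $T\times\HH$. There are a metric space $T'$ over $T$ and a homeomorphism $T\times\HH\cong T'\times\HH$ over $T$, under which each point of $T'$ has a neighborhood $N$ with $N\times\HH$ inside a member of $\OO$.
\end{lemma}

\begin{proof}
By (T1) we may replace $T\times\HH$ by $T\times\HH^{\mathbb N}$, with points $(t,v)$. Call an open set an \emph{$s$-cylinder} if it lies in a member of $\OO$ and imposes no condition on the coordinates $v_i$ with $i>s$. A partition of unity gives a continuous function $\omega_0\ge1$ such that each $(t,v)$ lies in an $\omega_0(t,v)$-cylinder.

For $s\ge0$ put $v^{(s)}_i=\min(1,\max(0,s-i))\,v_i$. Define $\omega=\omega(t,v)>0$ by
\[
\max_{0\le s\le\omega}\big(s-\omega_0(t,v^{(s)})\big)=1+\frac1\omega .
\]
The left side is continuous, and is nondecreasing and unbounded in $\omega$. So the solution is unique and continuous. It is unaffected by changing coordinates $v_i$ with $i\ge\omega$. If the maximum is attained at $s$, then $\omega_0(t,v^{(s)})<s-1$, while $v_i^{(s)}=v_i$ for $i\le s-1$. Therefore $(t,v)$ lies in an $(\omega-1)$-cylinder.

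Let $c(\omega)$ be the unit vector obtained by normalizing the sequence $\max(0,1-|i-\omega-1|)$, $i\in\mathbb N$. It is supported on indices $i>\omega$. Put $u=\sum c_i(\omega)v_i\in\HH$ and $T'=\{u=0\}$. Then
\[
(t,v)\mapsto\big((t,(v_i-c_i(\omega)u)_i),\,u\big)
\]
is a homeomorphism onto $T'\times\HH$, because it leaves $\omega$ unchanged. For a point of $T'$ with $\omega=\omega_1$, let $N$ be the intersection of $T'\cap\{\omega>\omega_1-1\}$ with an $(\omega_1-1)$-cylinder containing the point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Give $X$ and $Y=X\times\HH$ complete metrics, and denote the first by $d$. Let $\mathcal C$ be the set of maps $\pr\circ h:Y\to X$, where $h$ is a homeomorphism of $Y$ over $B$. A map $f:Y\to X$ is \emph{$\epsilon$-small over $A\subseteq X$} if each point of $A$ has an open neighborhood whose preimage has diameter less than $\epsilon$. For a continuous $\delta:X\to(0,1]$, a map $f'$ is \emph{$\delta$-close} to $f$ if $d(f'y,fy)\le\delta(fy)$ for all $y$.

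\emph{Step 1: Smallness is stable.} Suppose that $f$ is $\epsilon$-small over a closed set $A$. We claim there is a $\frac14$-Lipschitz $\delta$ such that all maps $\delta$-close to $f$ are $\epsilon$-small over $A$.

Cover $X$ by $X\setminus A$ and the open sets whose preimage has diameter less than $\epsilon$. Let $\eta(x)$ be the supremum of all $r\le1$ such that the ball $B(x,r)$ lies in a member of this cover. Then $\eta$ is positive and $1$-Lipschitz. Put $\delta=\eta/4$. If $f'$ is $\delta$-close to $f$ and $d(f'y,x)<\delta(x)$, then $d(fy,x)<\frac12\eta(x)+\frac14d(fy,x)$. Thus $fy\in B(x,\frac23\eta(x))$, which proves the claim.

In the next two steps we prove the following for certain closed sets $A$:
\begin{itemize}
\item[$(*)$] Given $f\in\mathcal C$, $\delta$ and $\epsilon$, some $f'\in\mathcal C$ is $\delta$-close to $f$ and $\epsilon$-small over $A$.
\end{itemize}
The metric on $Y$ is arbitrary, so after transporting it by $h$ we may assume $f=\pr$.

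\emph{Step 2: $(*)$ holds for $A=Z$.} By continuity along $X\times\{0\}$ and a star refinement, we can choose a continuous $\beta:X\to(0,\infty)$ and an open cover $\OO$ of $X$ with two properties. First, $d(x,x')\le\delta(x)$ whenever $x,x'$ lie in one member. Second, if $O^*$ is the union of the members meeting $O\in\OO$, then
\begin{equation}\label{eq:tube}
\diam\{(x,v):x\in O^*,\ \|v\|\le\beta(x)\}<\epsilon .
\end{equation}
Lemma \ref{lem:paths} and Proposition \ref{prop:factor} give homeomorphisms $h_0,h_1:P(\OO)\times\HH\to X\times\HH$ with $\pr\,h_i(\Gamma,v)=\Gamma(i)$. Let $\Gamma_x\in P(\OO)$ be the track of $x$ under the homotopy in (2). After composing $h_0$ with a translation in each fiber, we have $h_0(\Gamma_x,0)=(x,0)$. Put $f_1=\pr\,h_1h_0^{-1}\in\mathcal C$. Then $f_1(x,v)$ and $x$ always lie in a common member of $\OO$, and $f_1(x,0)=\phi_1(x)$.

Choose an open $N\supseteq Z$ whose closure misses $\phi_1(X)$. The closed set $f_1^{-1}(\overline N)$ misses $X\times\{0\}$. So it lies in $\{\|v\|\ge\alpha(x)\}$ for some continuous $\alpha>0$. Conjugating the inversion $v\mapsto v/\|v\|^2$ by the map in (T3), we obtain a homeomorphism $I$ of $\HH$ which sends $\{\|v\|\ge1\}$ into $\{\|v\|\le1\}$. Define
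\[
h_2(x,v)=\big(x,\ \beta(x)\,I(v/\alpha(x))\big),\qquad f'=f_1h_2^{-1}.
\]
Then $f'\in\mathcal C$ is $\delta$-close to $\pr$. For $O\in\OO$, the preimage of $O\cap N$ under $f'$ lies in the set \eqref{eq:tube}. So $f'$ is $\epsilon$-small over $Z$.

\emph{Step 3: $(*)$ holds if $A$ lies in a product neighborhood $O$.} Choose an open set $N$ with $A\subseteq N\subseteq\overline N\subseteq O$. Cover $O$ by open sets, none meeting both $A$ and $O\setminus N$, such that $d(x,x')\le\delta(x)$ within each. Lemma \ref{lem:hide} gives a corresponding splitting $O\cong O'\times\HH$ over $B$. The projections of $A$ and $O\setminus N$ to $O'$ have disjoint closures. Choose $\theta:O'\to[0,1]$ equal to $1$ near the first and to $0$ on the second.

Apply Lemma \ref{lem:hide} also to a cover of $Y$ by open sets of diameter less than $\epsilon$. Splitting the last factor in two, we get homeomorphisms over $X$
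\[
Y\cong Y'\times\HH\cong(Y'\times\HH)\times\HH\cong(X\times\HH)\times\HH .
\]
In these coordinates, each point of $X\times\HH$ has a neighborhood $N'$ with $\diam(N'\times\HH)<\epsilon$.

Over $O$, points of $Y$ are now written $(o,v_0,v_1,v_2)$, with $\pr(o,v_0,v_1,v_2)=(o,v_0)$. Let $J:\HH\oplus\HH\to\HH$ be an isometric isomorphism. By (T4) there is a path $U_s$ of orthogonal maps of $\HH^3$ from $U_0=\id$ to
\[
U_1(v_0,v_1,v_2)=\big(J(v_0,v_1),\,J^{-1}v_2\big).
\]
Let $h$ act by $U_{\theta(o)}$ over $O$ and by the identity over $X\setminus\overline N$. This is a homeomorphism over $B$, and $f'=\pr\,h$ is $\delta$-close to $\pr$. Where $\theta=1$, we have $f'(o,v_0,v_1,v_2)=(o,J(v_0,v_1))$. So a sufficiently small neighborhood of a point of $A$ has its preimage in one of the sets $N'\times\HH$.

\emph{Step 4: Passing to the limit.} By (3), $X$ is the union of $Z$ and countably many closed sets as in Step 3. Let $(A_i,\epsilon_i)_{i\ge1}$ enumerate all pairs consisting of one of these sets and a number $1/k$, $k\in\mathbb N$. Using $(*)$ and Step 1, choose $f_i\in\mathcal C$ and $\frac14$-Lipschitz functions $\delta_i$ inductively so that
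\begin{itemize}
\item every map $\delta_i$-close to $f_i$ is $\epsilon_i$-small over $A_i$;
\item $f_{k+1}$ is $(2^{-k-1}\min_{i\le k}\delta_i)$-close to $f_k$.
\end{itemize}
As long as $f_k$ is $\delta_i$-close to $f_i$, we have $\delta_i(f_ky)\le2\delta_i(f_iy)$, and hence $d(f_{k+1}y,f_ky)\le2^{-k}\delta_i(f_iy)$. By induction, all $f_k$ with $k\ge i$ are $\delta_i$-close to $f_i$. The $f_k$ converge uniformly to a map $f$ over $B$, which is therefore $\epsilon$-small over $X$ for every $\epsilon$. Its image is dense because each $f_k$ is onto.

For $x\in X$, the closures of the sets $f^{-1}(B(x,1/k))$ are thus nonempty and nested, and their diameters tend to $0$. By completeness they meet in a single point, which is the unique preimage of $x$. The same diameter bound shows that $f^{-1}$ is continuous. Hence $f:X\times\HH\to X$ is a homeomorphism over $B$, and Corollary \ref{cor:open} completes the proof.
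\end{proof}

\begin{thebibliography}{BBMW86}

\bibitem[ADLT26]{ADLT26} A. Agrachev, N. Da Ponte, A. Lerario and M. Testa, \emph{Flexibility of Laplace--Beltrami eigenfunctions under metric variation}, arXiv:2611.03568.

\bibitem[AS04]{AS04} A. Agrachev and Yu. Sachkov, \emph{Control Theory from the Geometric Viewpoint}, Springer, 2004.

\bibitem[AHW69]{AHW69} R. D. Anderson, D. W. Henderson and J. E. West, \emph{Negligible subsets of infinite-dimensional manifolds}, Compositio Math. 21 (1969), 143--150.

\bibitem[AS69]{AS69} R. D. Anderson and R. Schori, \emph{Factors of infinite-dimensional manifolds}, Trans. Amer. Math. Soc. 142 (1969), 315--330.

\bibitem[Arn72]{Arn72} V. I. Arnold, \emph{Modes and quasimodes}, Funct. Anal. Appl. 6 (1972), 94--101.

\bibitem[Aro57]{Aro57} N. Aronszajn, \emph{A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order}, J. Math. Pures Appl. 36 (1957), 235--249.

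\bibitem[BP75]{BP75} C. Bessaga and A. Pe\l czy\'nski, \emph{Selected Topics in Infinite-Dimensional Topology}, PWN, Warsaw, 1975.

\bibitem[Bes89]{Bes89} G. Besson, \emph{Propri\'et\'es g\'en\'eriques des fonctions propres et multiplicit\'e}, Comment. Math. Helv. 64 (1989), 542--588.

\bibitem[BBMW86]{BBMW86} M. Bestvina, P. Bowers, J. Mogilski and J. Walsh, \emph{Characterization of Hilbert space manifolds revisited}, Topology Appl. 24 (1986), 53--69.

\bibitem[CdV88]{CdV88} Y. Colin de Verdi\`ere, \emph{Sur une hypoth\`ese de transversalit\'e d'Arnold}, Comment. Math. Helv. 63 (1988), 184--193.

\bibitem[Edw80]{Edw80} R. D. Edwards, \emph{Characterizing infinite dimensional manifolds topologically (after Henryk Toru\'nczyk)}, S\'eminaire Bourbaki 1978/79, Lecture Notes in Math. 770, Springer, 1980.

\bibitem[FHL26]{FHL26} O. F\"urst, E.-M. Hekkelman and M. Leimbach, \emph{Generic properties of the Laplace spectrum and eigenfunctions}, arXiv:2610.40859.

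\bibitem[GK23]{GK23} J. Greilhuber and W. Kepplinger, \emph{On Arnold's transversality conjecture for the Laplace--Beltrami operator}, arXiv:2312.16939.

\bibitem[Kui65]{Kui65} N. H. Kuiper, \emph{The homotopy type of the unitary group of Hilbert space}, Topology 3 (1965), 19--30.

\bibitem[MS26]{MS26} E. Morozov and E. Shelukhin, \emph{Generic equivariant simplicity of the spectrum of Laplace-type operators with finite symmetry}, arXiv:2611.15832.

\bibitem[Nas54]{Nas54} J. Nash, \emph{$C^1$ isometric imbeddings}, Ann. of Math. 60 (1954), 383--396.

\bibitem[vNW29]{vNW29} J. von Neumann and E. Wigner, \emph{\"Uber das Verhalten von Eigenwerten bei adiabatischen Prozessen}, Phys. Z. 30 (1929), 467--470.

\bibitem[Tor74]{Tor74} H. Toru\'nczyk, \emph{Absolute retracts as factors of normed linear spaces}, Fund. Math. 86 (1974), 53--67.

\bibitem[Tor78]{Tor78} H. Toru\'nczyk, \emph{Concerning locally homotopy negligible sets and characterization of $l_2$-manifolds}, Fund. Math. 101 (1978), 93--110.

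\bibitem[Tor81]{Tor81} H. Toru\'nczyk, \emph{Characterizing Hilbert space topology}, Fund. Math. 111 (1981), 247--262.

\bibitem[TW89]{TW89} H. Toru\'nczyk and J. West, \emph{Fibrations and bundles with Hilbert cube manifold fibers}, Mem. Amer. Math. Soc. 80 (1989), no. 406.

\bibitem[Uhl76]{Uhl76} K. Uhlenbeck, \emph{Generic properties of eigenfunctions}, Amer. J. Math. 98 (1976), 1059--1078.

\end{thebibliography}

\end{document}
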